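\documentclass[letterpaper, DIV=14]{scrartcl}
\usepackage{amssymb, amsthm, mathtools, times}
\usepackage[square,sort,comma,numbers]{natbib}

\newcommand{\gap}{\operatorname{gap}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{A Short Proof of the Spectral Gap in a $\pmb{\nu=1/3}$\\ Fractional Quantum Hall System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\minisec{Abstract}
We give an elementary proof of the theorem of Nachtergaele, Warzel and Young that the truncated
$\nu=1/3$ Haldane pseudopotential has a spectral gap uniform in the volume and the particle number.
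Five forbidden words split the Hilbert space into two invariant subspaces. On one of them the energy
is bounded below locally. On the other the Hamiltonian is similar to the generator of a Markov chain,
and a maximum principle bounds its nonzero eigenvalues. The proof needs no description of the ground
states, no martingale method and no numerical input. The resulting bound is at least as large as the
original one, and it holds for all values of the coupling constants.

\bigskip
\tableofcontents
\bigskip

\section{Introduction}\label{sec:intro}

The incompressibility of a fractional quantum Hall liquid is explained by an energy gap that stays open
as the system grows. At filling $1/3$ the standard model is Haldane's pseudopotential~\cite{Haldane},
which has Laughlin's wave function~\cite{Laughlin} as a zero mode. On a cylinder the Landau orbitals
form a chain. If the cylinder is thin, the dominant terms of the interaction involve pairs of orbitals
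at distance at most three. Keeping only those leads to the Hamiltonian~\cite{Jansen,NWB}
\begin{equation}\label{eq:H}
H_\Lambda=\sum_{x=1}^{L-2}n_xn_{x+2}+\kappa\sum_{x=1}^{L-3}q_x^*q_x,
\qquad q_x:=c_{x+1}c_{x+2}-\lambda\,c_xc_{x+3},
\end{equation}
on the fermionic Fock space $\cF_\Lambda$ over the interval $\Lambda=[1,L]$. Here $c_x$ annihilates a
particle at $x$, $n_x=c_x^*c_x$, and the parameters are $\kappa>0$ and $\lambda\in\bC$. Other intervals
are obtained by translation. The operator $H_\Lambda$ is non-negative and annihilates the vacuum. We write
$\gap H_\Lambda$ for its smallest positive eigenvalue.

Nachtergaele, Warzel and Young~\cite{NWY} proved that $\gap H_\Lambda$ is bounded below uniformly in $L$
when $|\lambda|\le 5.3$. They classify the exponentially many ground states by tilings, estimate
overlaps of ground-state projections, and apply the martingale method. The range of $\lambda$ comes from
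a numerical evaluation. Warzel and Young~\cite{WY} streamlined this argument with the help of invariant
subspaces and improved the bound for periodic boundary conditions; see also the review~\cite{Young}.
Their proof still uses the martingale method and has the same restriction on $\lambda$. More recent
preprints establish gaps for the untruncated interaction on the sphere~\cite{OpenAI} and on a
sufficiently thin torus~\cite{ShiXue}. They concern other Hamiltonians and are not used here.

\subsection{Main results}

As in~\cite{NWY}, the gap is compared with that of three small systems,
\[
\gamma:=\min_{L\in\{8,9,10\}}\gap H_{[1,L]}>0 .
\]

\begin{theorem}[Uniform spectral gap]\label{thm:gap}
For all $\kappa>0$, all $\lambda\in\bC$ and every interval $\Lambda$ with $|\Lambda|\ge 8$,
\begin{equation}\label{eq:main}
\gap H_\Lambda\ \ge\ \min\left\{\frac{\gamma}{3},\ \frac{\kappa}{1+|\lambda|^2}\right\}
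\ \ge\ \frac{\gamma}{\max\{3,\,1+|\lambda|^2\}} .
\end{equation}
\end{theorem}

The proof occupies Sections~\ref{sec:adm} and~\ref{sec:gap}. The main theorem of~\cite{NWY} follows
by comparing constants. To state it, let $\beta(r)\in[0,1)$ be the solution of $r=\beta/(1-\beta)^2$.
This is a strictly increasing function of $r\ge0$.

\begin{cor}[The bound of Nachtergaele, Warzel and Young]\label{cor:NWY}
Let $f:[0,\infty)\to[0,\infty)$ be any function with $f\ge\beta^4/2$. In particular, $f$ may be the
explicit function of~\cite[Theorem~1.1]{NWY}, which is recalled in~\eqref{eq:f}. If $\kappa>0$ and
$f(|\lambda|^2)<1/3$, then
\begin{equation}\label{eq:NWY}
\inf_{\Lambda:\,|\Lambda|\ge8}\gap H_\Lambda\ \ge\ \gamma\,
\frac{\bigl(1-\sqrt{3f(|\lambda|^2)}\bigr)^2}{3}.
\end{equation}
\end{cor}

The comparison is carried out in Appendix~\ref{app:f}. The increasing function $f=\beta^4/2$ is itself
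a valid choice, and since $\beta(90)=0.9$ it covers $|\lambda|^2\le90$.

The proof combines ideas from two sources. The division into two invariant subspaces, and the argument
by which ground states avoid the forbidden words, are taken from~\cite[Section~2]{WY}. The covering by
intervals of length nine is taken from~\cite{NWY}. The martingale method is replaced by a tool from the
theory of Markov chains. The dynamics generated from the configuration $100100\cdots$ is known to be
that of a spin chain with nearest-neighbor exclusion~\cite{MBR,Kirmani}. For~\eqref{eq:H} this is, up
to boundary terms, the chain of Lesanovsky~\cite{Lesanovsky}, whose gap at small fugacity was proved by
Katsura~\cite{Katsura}. The usual ground-state transformation~\cite{Henley} turns it into the Glauber
dynamics of the hard-core lattice gas with fugacity $|\lambda|^2$. Luby and Vigoda~\cite{LV,Vigoda}
showed by a weighted coupling argument that this dynamics mixes rapidly on graphs of degree $\Delta$ at
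fugacity below $2/(\Delta-2)$, which is no restriction on a chain. The weight~\eqref{eq:w} below is a
variant of theirs. We apply it directly to the gradient of an eigenfunction, following an argument of
Chen (see~\cite[Theorem~13.1]{LP}). The contribution of this paper is to use these ideas
for~\eqref{eq:H}, on all sectors at once and without constructing tilings. None of the cited results
is assumed in the proof.

\subsection{Reformulation}

A configuration is a word $\mu\in\{0,1\}^\Lambda$, and we set $\mu_y=0$ for $y\notin\Lambda$. If the
occupied sites are $x_1<\dots<x_N$, let $\ket{\mu}=c_{x_1}^*\cdots c_{x_N}^*\ket{\emptyset}$. We write
$\psi(\mu)=\langle\mu,\psi\rangle$ and, throughout, $r:=|\lambda|^2$.

Suppose that $[x,x+3]\subseteq\Lambda$ and that $\mu$ reads $1001$ or $0110$ on this interval. The
\emph{move at $x$} exchanges these two words, and $\mu^x$ denotes the result. We call $1001\to0110$ a
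\emph{squeeze} and $0110\to1001$ a \emph{release}. One has
\[
q_x^*q_x=n_{x+1}n_{x+2}+r\,n_xn_{x+3}-\lambda S_x-\overline\lambda S_x^*,
\qquad S_x:=c_{x+2}^*c_{x+1}^*c_xc_{x+3}.
\]
The operator $S_x$ commutes with the creation operators of all other sites and maps
$c_x^*c_{x+3}^*\ket{\emptyset}$ to $c_{x+1}^*c_{x+2}^*\ket{\emptyset}$. It therefore performs the
squeeze at $x$ without a sign. According to the word that $\mu$ reads on $[x,x+3]$,
\begin{equation}\label{eq:action}
(q_x^*q_x\psi)(\mu)=
\begin{cases}
\psi(\mu)-\lambda\,\psi(\mu^x) & \text{for } 0110,\\
r\,\psi(\mu)-\overline\lambda\,\psi(\mu^x) & \text{for } 1001,\\
(\mu_{x+1}\mu_{x+2}+r\mu_x\mu_{x+3})\,\psi(\mu) & \text{otherwise.}
\end{cases}
\end{equation}
The coefficient in the last line vanishes unless the word contains $101$ or $111$.

\section{Admissible configurations}\label{sec:adm}

In this section we introduce the two invariant subspaces and bound the energy on the one that contains
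no ground states.

\subsection{Definition and invariance}

A \emph{cluster} of a configuration is a maximal run of occupied sites.

\begin{dfn}
A configuration is \emph{admissible} if every cluster has size one or two, and successive clusters of
sizes $k$ and $l$ are separated by at least $k+l$ empty sites. Equivalently, it contains none of the
\emph{forbidden words}
\begin{equation}\label{eq:words}
111,\qquad 101,\qquad 11001,\qquad 10011,\qquad 1100011 .
\end{equation}
We denote the set of admissible configurations by $\cA$, and the number of clusters of size two in
$\mu\in\cA$ by $p(\mu)$.
\end{dfn}

\begin{lem}[Invariance]\label{lem:inv}
Moves preserve admissibility. On $\cA$, a squeeze raises $p$ by one and a release lowers it by one.
\end{lem}

\begin{proof}
In an admissible configuration the two particles of a word $1001$ are clusters of size one. A squeeze
replaces them by a cluster of size two. On each side this adds one empty site before the next cluster,
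if there is one, and it raises the required separation by one. A release lowers the actual and the
required separation by one on each side, and it leaves two empty sites between the two new clusters.
\end{proof}

Let $Q$ be the orthogonal projection onto the span of the vectors $\ket{\mu}$ with $\mu\notin\cA$.
By~\eqref{eq:action}, the off-diagonal matrix elements of $H_\Lambda$ are moves. Hence $Q$ commutes
with $H_\Lambda$.

\subsection{The energy of forbidden words}

\begin{lem}[Energy bound]\label{lem:forbidden}
If $\lambda\ne0$ and $L\ge8$, then $H_\Lambda\ge\frac{\gamma}{3}\,Q$.
\end{lem}

\begin{proof}
Let $W\subseteq\Lambda$ be an interval of $8$, $9$ or $10$ sites. Let $H_W$ be the sum of the terms
of~\eqref{eq:H} supported in $W$, and let $Q_W$ be the projection onto the configurations that contain
a forbidden word inside $W$. We first show that $Q_W$ annihilates every $\psi\in\ker H_W$.

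Each term of $H_W$ annihilates $\psi$. The terms $n_xn_{x+2}$ force $\psi$ to vanish on configurations
with $111$ or $101$ inside $W$. By~\eqref{eq:action} and $\lambda\neq0$, a move inside $W$ preserves
the vanishing of $\psi$. The moves
\[
1\,\underline{1001}\to1\,\underline{0110},\qquad \underline{1001}\,1\to\underline{0110}\,1
\]
produce $101$, which disposes of the next two words in~\eqref{eq:words}. Since $|W|\ge8$, an
occurrence of $1100011$ has a neighboring site in $W$, by symmetry on its left. If that site is
occupied, we have $111$. If it is empty, the move $\underline{0110}\,0011\to\underline{1001}\,0011$
produces $10011$. Thus $\ran Q_W\perp\ker H_W$. The positive eigenvalues of $H_W$ are those of
$H_{[1,|W|]}$, so $H_W\ge\gamma Q_W$.

Now write $L=3m+s$ with $m\ge0$ and $s\in\{8,9,10\}$, and set
\[
W_k:=[3k+1,3k+9]\quad(0\le k<m),\qquad W_m:=[3m+1,L].
\]
Every site lies in at most three of these intervals, and every subinterval of $\Lambda$ with at most
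seven sites is contained in one of them. Since the projections are diagonal, we obtain
\[
3H_\Lambda\ \ge\ \sum_{k=0}^mH_{W_k}\ \ge\ \gamma\sum_{k=0}^mQ_{W_k}\ \ge\ \gamma Q. \qedhere
\]
\end{proof}

\section{Proof of the spectral gap}\label{sec:gap}

It remains to treat the admissible configurations. We reduce Theorem~\ref{thm:gap} to an eigenvalue
bound for a Markov chain in Section~\ref{subsec:markov}, and prove that bound in
Section~\ref{subsec:max}.

\subsection{Reduction to a Markov chain}\label{subsec:markov}

For $\mu\in\cA$, let the rate $\rho_y(\mu)$ be $r$ if $\mu$ allows a squeeze at $y$, be $1$ if it allows
a release at $y$, and be $0$ otherwise. By Lemma~\ref{lem:inv}, the formula
\begin{equation}\label{eq:K}
(KF)(\mu):=\sum_y\rho_y(\mu)\,\bigl[F(\mu)-F(\mu^y)\bigr]
\end{equation}
defines an operator on functions $F:\cA\to\bC$. Here and below, terms with rate zero are omitted.

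\begin{lem}[Eigenvalue bound]\label{lem:K}
If $r>0$, every positive eigenvalue $E$ of $K$ satisfies $E\ge1/(1+r)$.
\end{lem}

Granting this lemma, we can prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If $\lambda=0$, then $H_\Lambda$ is diagonal and $\gap H_\Lambda=\min\{1,\kappa\}=\gamma$,
so~\eqref{eq:main} holds. Let $\lambda\neq0$. Since $Q$ commutes with $H_\Lambda$, every positive
eigenvalue of $H_\Lambda$ has an eigenvector $\psi$ in $\ran Q$ or in $\ker Q$. In the first case the
eigenvalue is at least $\gamma/3$ by Lemma~\ref{lem:forbidden}. In the second case $\psi$ is supported
on $\cA$, and we write $\psi(\mu)=\lambda^{p(\mu)}F(\mu)$. The terms $n_xn_{x+2}$ and the last line
of~\eqref{eq:action} vanish on $\cA$. The first two lines and Lemma~\ref{lem:inv} give
\[
(H_\Lambda\psi)(\mu)=\kappa\,\lambda^{p(\mu)}\,(KF)(\mu),\qquad \mu\in\cA .
\]
By Lemma~\ref{lem:K}, the eigenvalue is at least $\kappa/(1+r)$. This proves the first inequality
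in~\eqref{eq:main}.

For the second, note that each of the admissible configurations $01100010$ and $10001100$ allows
exactly one move, a release leading to $10010010$. Hence $\ket{01100010}-\ket{10001100}$ is an
eigenvector of $H_{[1,8]}$ with eigenvalue $\kappa$, and $\gamma\le\kappa$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:K}}\label{subsec:max}

Let $KF=EF$ with $E>0$ and $F\neq0$. Since $K$ is a real matrix, we may take $F$ real. Call $(x,\mu)$
an \emph{edge} if $\mu\in\cA$ allows a squeeze at $x$. On edges we define a gradient and a weight,
\begin{equation}\label{eq:w}
g_x(\mu):=F(\mu^x)-F(\mu),\qquad w_x(\mu):=2+r\mu_{x-3}+r\mu_{x+6}.
\end{equation}
The gradient does not vanish identically, since otherwise $KF=0$.

\medskip
\noindent\emph{1. The equation for the gradient.}
Let $(x,\mu)$ be an edge. We compare the moves that $\mu$ and $\mu^x$ allow at $y\ne x$. If
$|y-x|\ge4$, the intervals $[x,x+3]$ and $[y,y+3]$ are disjoint, so $\rho_y(\mu^x)=\rho_y(\mu)$ and
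the two moves commute. For $0<|y-x|\le3$ we use that, by admissibility, on $[x-2,x+5]$
\[
\mu\ \text{ reads }\ 00\,1001\,00,\qquad \mu^x\ \text{ reads }\ 00\,0110\,00 .
\]
Thus $\mu^x$ allows no such move. The only candidates for $\mu$ are the squeezes at $x-3$ and $x+3$,
with rates $r\mu_{x-3}$ and $r\mu_{x+6}$. Subtracting the eigenvalue equation at $\mu$ from the one at
$\mu^x$ therefore gives
\begin{equation}\label{eq:grad}
E\,g_x(\mu)=(1+r)\,g_x(\mu)+\sum_{|y-x|\ge4}\rho_y(\mu)\bigl[g_x(\mu)-g_x(\mu^y)\bigr]
+\sum_{y=x\pm3}\rho_y(\mu)\,g_y(\mu),
\end{equation}
where the first term on the right comes from $y=x$.

\medskip
\noindent\emph{2. The maximum principle.}
Choose an edge $(x,\mu)$ that maximizes $|g|/w$. Rescale $F$ so that $g_x(\mu)=w_x(\mu)$; then
$|g|\le w$ on all edges. From~\eqref{eq:grad},
\begin{equation}\label{eq:maxp}
E\,w_x(\mu)\ \ge\ (1+r)\,w_x(\mu)+\sum_{|y-x|\ge4}\rho_y(\mu)\bigl[w_x(\mu)-w_x(\mu^y)\bigr]
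-\sum_{y=x\pm3}\rho_y(\mu)\,w_y(\mu).
\end{equation}
Write $w_x(\mu)=(1+r\mu_{x-3})+(1+r\mu_{x+6})$. Moves to the left of $x$ affect only the first
summand, and moves to the right only the second. The right side of~\eqref{eq:maxp} thus splits into
two parts $T_-+T_+$, which are mirror images of each other. With $a:=\mu_{x+6}$ and $b:=\mu_{x+9}$,
\[
T_+=(1+r)(1+ra)+r\,\Sigma-ra\,(2+r+rb),\qquad
\Sigma:=\sum_{y\ge x+4}\rho_y(\mu)\bigl[a-(\mu^y)_{x+6}\bigr].
\]
There are two cases.
\begin{enumerate}
\item If $a=0$, the sites $x+4$, $x+5$, $x+6$ are empty. The only move with $y\ge x+4$ that can fill
$x+6$ is a release at $x+6$, of rate $1$. Hence $\Sigma\ge-1$ and $T_+\ge(1+r)-r=1$.
\item If $a=1$, all terms of $\Sigma$ are non-negative. If also $b=1$, then $\mu$ reads $1001$ on
$[x+6,x+9]$ by admissibility, and the squeeze at $x+6$ contributes $r$. Hence $\Sigma\ge rb$ and
\[
T_+\ \ge\ (1+r)^2+r^2b-r(2+r+rb)=1 .
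\]
\end{enumerate}
By reflection, $T_-\ge1$ as well. Therefore $E\,w_x(\mu)\ge2$. Since $w_x(\mu)\le2(1+r)$, we conclude
that $E\ge1/(1+r)$. \qed

\appendix

\section{Comparison with the function $f(|\lambda|^2)$}\label{app:f}

This appendix deduces Corollary~\ref{cor:NWY} and plays no role in Theorem~\ref{thm:gap}. The function
used in~\cite{NWY} is
\begin{equation}\label{eq:f}
f(r)=\sup_{n\ge4}\ r\,\alpha_n\alpha_{n-2}\left(\frac{[1-\alpha_{n-1}(1+r)]^2}{1+2r}
+\alpha_{n-3}\,\frac{r(1-\alpha_{n-1})^2}{1+r}\right),
\end{equation}
where $\alpha_n=C_{n-1}/C_n$, with $C_0=C_1=1$ and $C_n=C_{n-1}+rC_{n-2}$.

\begin{proposition}\label{prop:f}
The function~\eqref{eq:f} satisfies $f\ge\beta^4/2$.
\end{proposition}

\begin{proof}
With $r=\beta/(1-\beta)^2$, the recursion is solved by
$C_n=\frac{1-(-\beta)^{n+1}}{(1+\beta)(1-\beta)^n}$, so $\alpha_n\to1-\beta$. The supremum
in~\eqref{eq:f} is at least the limit as $n\to\infty$, which equals
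\[
\beta^4\left(\frac{\beta}{1+\beta^2}+\frac{1-\beta}{1-\beta+\beta^2}\right).
\]
Both denominators are at most $2$, and the numerators add up to $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:NWY}]
Let $\beta=\beta(r)$ and $\beta^4/2\le f(r)<1/3$. The quadratic polynomial
$\sqrt{3/2}\,t^2-\sqrt3\,t+\sqrt3-1$ has negative discriminant, so
\[
0<1-\sqrt{3f(r)}\ \le\ 1-\sqrt{3/2}\,\beta^2\ \le\ \sqrt3\,(1-\beta).
\]
Consequently
\[
\frac{\bigl(1-\sqrt{3f(r)}\bigr)^2}{3}\ \le\ (1-\beta)^2\ \le\ \frac{(1-\beta)^2}{1-\beta+\beta^2}
=\frac1{1+r}.
\]
The left side is also at most $1/3$. Hence~\eqref{eq:main} implies~\eqref{eq:NWY}. By
Proposition~\ref{prop:f}, this applies to the function~\eqref{eq:f}.
\end{proof}

\end{document}
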